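\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_q}

\begin{document}
\title{Optimal Locally Repairable Linear Codes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally repairable codes allow a storage system to rebuild lost data
from a few nodes. Song, Dau, Yuen and Li studied when an $[n,k]$ linear
code with all-symbol $(r,\delta)$-locality can meet the Singleton-type
bound. They proved a structure theorem, excluded two ranges of
parameters, and gave deterministic constructions in four ranges over
every field of size $q\ge\binom{n}{k-1}$. This paper gives a short,
self-contained proof of all these results, with no loss in field size.
The structure and non-existence results come from counting pivots in an
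echelon form. All four constructions come from one greedy rule, for
which a single independence statement yields both the locality and the
distance.
\end{abstract}

\section{Introduction}

A distributed storage system guards against node failures by spreading
the symbols of a codeword over its nodes. An $[n,k]$ maximum distance
separable (MDS) code survives the largest possible number of failures,
but rebuilding even one symbol means reading $k$ others. Locality,
introduced by Gopalan \emph{et al.} \cite{GHSY} and extended by Prakash
\emph{et al.} \cite{PKLK}, lowers this cost. In an
\emph{$(r,\delta)_a$ code}, each symbol belongs to a group of at most
$r+\delta-1$ symbols within which any $\delta-1$ erasures can be
corrected. The minimum distance of a linear code of this kind obeys
\begin{equation}\label{bound}
d\le n-k+1-\left(\left\lceil k/r\right\rceil-1\right)(\delta-1),
\end{equation}
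and the code is \emph{optimal} when equality holds. Our subject is the
theorem of Song, Dau, Yuen and Li \cite{SDYL} on the existence of
optimal codes.

\subsection{Related Work}

The proof in \cite{SDYL} shows that any $\lceil k/r\rceil$ groups of an
optimal code have a large union. It then builds codes on suitable
systems of groups, choosing columns one by one as in network coding
\cite{Jaggi}. The choice is designed to keep certain $k$-sets, called
cores after \cite{GHSY}, independent. One must define the cores, prove
an exchange property for them, extend local subsets to cores, and find a
core in every large set. This is done once for disjoint groups and
again, with several case distinctions, for overlapping groups.

Later work has reached further parameters by other means. Westerb\"ack
\emph{et al.} \cite{WFEH} use the cyclic flats of matroids and the
representability of gammoids over large fields. For $\delta=2$,
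Khabbazian \cite{Khab} reduces the existence question, through Tanner
graphs, to one about multigraphs; his codes use fields of size
$O(n^{d})$. Cai \emph{et al.} \cite{CFMST} sharpen (\ref{bound}) by a
detailed study of overlapping groups. Ernvall \emph{et al.} \cite{EWHF}
give an elementary construction with disjoint groups over much larger
fields. When $r+\delta-1$ divides $n$, Tamo and Barg \cite{TB} obtain
optimal codes over suitable fields of size $O(n)$.

Several ingredients below come from this literature. The overall plan,
the use of a greedy choice, and the three systems of groups in
Section~\ref{sec:con} are from \cite{SDYL}. Lemma~\ref{lem:piv} is the
equality case of the argument of \cite{GHSY,PKLK}. Zhou and Cao
\cite[Theorem~6]{ZC} recently carried out the same count with rank
increments, and our echelon form is a compact way to present it.
Section~\ref{sec:non} shortens the incidence count of \cite{SDYL} along
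the lines of the edge selection used in \cite{Khab} for $\delta=2$. The
parameters $a,b$ of Section~\ref{sec:pre} appear in \cite{WFEH,Khab}.
Finally, placing a vector freely in a prescribed subspace is the
principal extension of matroid theory \cite{Oxley}.

\subsection{Main Results}

Let $1\le r\le k$ and $\delta\ge2$. Put $\Delta=\delta-1$ and
$R=r+\Delta$, and write
\[
n=wR+m,\qquad k=ur+v,
\]
with $0\le m<R$ and $0\le v<r$. The following statement collects
Theorems 9--11, 15, 16, 26 and 27 of \cite{SDYL}, together with their
necessary condition on the rate. Cover sets are defined in
Section~\ref{sec:pre}.

\begin{thm}[\cite{SDYL}]\label{thm:main}
(i) Suppose $r\mid k$ and $r<k$. The members of any cover set of an
optimal $(r,\delta)_a$ code are pairwise disjoint, and the code
restricts to an $[R,r,\delta]$ MDS code on each of them. In particular,
$R\mid n$.

(ii) No optimal $(r,\delta)_a$ code exists if $n/R<k/r$, or if one of
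the following holds:
\begin{itemize}
\item[] (N1) $m>0$, $v=0$ and $r<k$;
\item[] (N2) $m,v>0$, $m<v+\Delta$ and $u\ge2(r-v)+1$.
\end{itemize}

(iii) Suppose $n/R\ge k/r$ and $q\ge\binom{n}{k-1}$. A deterministic
algorithm constructs an optimal $(r,\delta)_a$ code over $\F$ in each of
the following cases:
\begin{itemize}
\item[] (E1) $m=0$;
\item[] (E2) $v>0$ and $m\ge v+\Delta$;
\item[] (E3) $m,v>0$, $w\ge R-m$ and $u\le r-v$;
\item[] (E4) $m,v>0$, $w+1\ge2(R-m)$ and $u\le2(r-v)$.
\end{itemize}
\end{thm}

Our contribution is the proof, and the main saving is in part (iii). We
do not specify which sets of columns should be independent. Each column
is simply made as general as its group allows, and we then examine the
zeros of one codeword. Cores, their exchange and extension lemmas, and
the auxiliary MDS code of \cite{SDYL} are no longer needed. Disjoint and
overlapping groups are treated by the same argument. Nothing beyond
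linear algebra and the classical Singleton bound is assumed, not even
(\ref{bound}).

Section~\ref{sec:pre} fixes the notation. Parts (i), (ii) and (iii) are
proved in Sections~\ref{sec:str}, \ref{sec:non} and \ref{sec:con},
respectively, and Section~\ref{sec:end} concludes.

\section{Locality and Notation}\label{sec:pre}

All codes are linear, with length $n$ and dimension $k$. We write
$[n]=\{1,\dots,n\}$, and $\langle\cdot\rangle$ denotes linear span. A
hyperplane is a $(k-1)$-dimensional subspace of $\F^k$.

\begin{defn}
A set $S\subseteq[n]$ with $|S|\le R$ is a \emph{repair set} of a code
if every codeword that does not vanish on $S$ has at least $\delta$
nonzero entries in $S$. The code is an \emph{$(r,\delta)_a$ code} if its
repair sets cover $[n]$. A \emph{cover set} is a family of repair sets
that covers $[n]$ and has no proper subfamily that does so.
\end{defn}

Define
\[
s=\lceil k/r\rceil,\quad a=sr-k,\quad t=\lceil n/R\rceil,\quad b=tR-n.
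\]
If $v>0$, then $s=u+1$ and $a=r-v$; otherwise $a=0$. If $m>0$, then
$t=w+1$ and $b=R-m$; otherwise $b=0$. The hypotheses of
Theorem~\ref{thm:main} therefore have the following consequences, which
are all that we use.
\begin{center}
\begin{tabular}{|l|l|}
\hline
(N1) or (N2) & $b>a$ and $s\ge2a+2$\\
\hline
(E1) or (E2) & $b\le a$\\
\hline
(E3) & $t\ge b+1$ and $s\le a+1$\\
\hline
(E4) & $t\ge2b$ and $s\le2a+1$\\
\hline
\end{tabular}
\end{center}
Since $n-d$ is the largest number of zeros of a nonzero codeword, we
shall use (\ref{bound}) in the form
\begin{equation}\label{zeros}
n-d\ge k-1+(s-1)\Delta .
\end{equation}

\section{Structure of Optimal $(r,\delta)_a$ Codes}\label{sec:str}

One count gives both the bound and the structure of the codes that
meet it.

\begin{lem}\label{lem:piv}
Let $S_1,\dots,S_p$ be a cover set of an $(r,\delta)_a$ code. Then
$p\ge s$ and (\ref{zeros}) holds. If the code is optimal, then the union
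of any $s$ members has at least $k+s\Delta=sR-a$ elements, and the
restriction of the code to this union has dimension $k$.
\end{lem}

\begin{IEEEproof}
The numbering of the members is arbitrary, so for the last assertion it
suffices to treat $S_1,\dots,S_s$. The \emph{blocks}
$B_i=S_i\setminus(S_1\cup\dots\cup S_{i-1})$ are nonempty by minimality.
Order the coordinates block by block, and put a generator matrix in row
echelon form. The leading positions of its $k$ rows are the
\emph{pivots}. Call a block \emph{active} if it contains a pivot.

Let $x$ be the last pivot in an active block $B_i$. The row that starts
at $x$ has at least $\delta$ nonzero entries in $S_i$, so at least
$\Delta$ elements of $S_i$ come after $x$. These lie in $B_i$ and are
not pivots. Thus an active block has at least $\Delta$ non-pivots, and
hence at most $r$ pivots. It follows that at least $s$ blocks are
active.

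Let $B_h$ be the last active block, so that $p\ge h\ge s$. The last row
vanishes at the first $k-1$ pivots and at all non-pivots of
$B_1,\dots,B_{h-1}$. Each of these blocks has a non-pivot, and at least
$s-1$ of them have $\Delta$ or more. Hence
\[
n-d\ge k-1+(s-1)\Delta+(h-s).
\]
This proves (\ref{zeros}), and optimality forces $h=s$. In that case
$B_1,\dots,B_s$ are all active. Together they contain all $k$ pivots and
at least $s\Delta$ non-pivots.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(i)]
Here $a=0$ and $s\ge2$. By Lemma~\ref{lem:piv}, any $s$ members have a
union of size at least $sR$. So all members have size $R$, and any two
are disjoint. The restriction to a member has dimension at most $r$ by
the Singleton bound. The restriction to the union of any $s$ members has
dimension $sr$, so each of these dimensions equals $r$. A code of length
$R$, dimension $r$ and distance at least $\delta$ is an $[R,r,\delta]$
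MDS code.
\end{IEEEproof}

\section{Non-existence of Optimal $(r,\delta)_a$ Codes}\label{sec:non}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(ii)]
Let $S_1,\dots,S_p$ be a cover set of an optimal code.
Lemma~\ref{lem:piv} gives $n\ge k+s\Delta\ge kR/r$, which is the first
assertion.

Suppose now that $b>a$ and $s\ge2a+2$. Form a $p\times R$ array whose
$i$th row lists the elements of $S_i$, padded with blanks, and mark one
occurrence of each element of $[n]$. Since $pR\ge n$, we have $p\ge t$,
so there are $pR-n\ge b>a$ unmarked cells. Choose $a+1$ of them.

The chosen cells and the marked occurrences of their contents lie in at
most $2a+2\le s$ rows. Take $s$ rows that include these. Every element
occurring in those rows occurs there in a cell that was not chosen. The
corresponding $s$ members thus have a union of size at most $sR-a-1$,
contrary to Lemma~\ref{lem:piv}.
\end{IEEEproof}

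\section{Construction of Optimal $(r,\delta)_a$ Codes}\label{sec:con}

We first turn a system of sets into a code, and then supply the systems
needed for (E1)--(E4). The sets $I_i$ below may overlap in any pattern
that meets the hypothesis.

\begin{thm}\label{thm:con}
Let $I_1,\dots,I_p$, where $p\ge s$, be sets of size at most $r$ such
that the union of any $s$ of them has at least $k$ elements. Put
$I=\bigcup_iI_i$. Let $P_1,\dots,P_p$ be sets of size $\Delta$, disjoint
from $I$ and from each other, and put $n=|I|+p\Delta$. If
$q>\binom{n-1}{k-1}$, then Algorithm~1 below constructs an optimal
$(r,\delta)_a$ code over $\F$ with repair sets $S_i=I_i\cup P_i$.
\end{thm}

\begin{IEEEproof}
Number the elements $1,\dots,n$, starting with those of $I$, and note
that $|I|\ge k$. We choose the columns $G_1,\dots,G_n\in\F^k$ of a
generator matrix in this order. Write
\[
V_i=\langle G_y:y\in I_i\rangle,\qquad
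W_x=\begin{cases}\F^k,&x\in I,\\ V_i,&x\in P_i.\end{cases}
\]
The space $W_x$ is known by the time $G_x$ is to be chosen.

\medskip\noindent\textbf{Algorithm 1:}
\begin{enumerate}
\item Let $G_1,\dots,G_k$ be the standard basis of $\F^k$.
\item For $x=k+1,\dots,n$, choose $G_x\in W_x$ outside every hyperplane
that is spanned by earlier columns and does not contain $W_x$.
\end{enumerate}

\medskip\noindent\textbf{Claim 1:} Step 2 can be carried out
deterministically.

There are at most $\binom{n-1}{k-1}<q$ hyperplanes to avoid. Express
$G_x$ in a basis of $W_x$ with unknown coefficients. Each hyperplane
gives a nonzero linear form in these coefficients that must not vanish.
Assign the coefficients one at a time. A form forbids just one value,
for the last coefficient that it involves. So some value is always
allowed, and we take the first one in a fixed ordering of $\F$.

\medskip\noindent\textbf{Claim 2:} For every hyperplane $H$, the columns
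indexed by
\[
Y=\{x: G_x\in H,\ W_x\not\subseteq H\}
\]
are linearly independent.

Otherwise some $G_x$ with $x\in Y$ lies in the span $U\subseteq H$ of
the earlier columns indexed by $Y$. Clearly $x>k$, so the earlier
columns span $\F^k$. Choose from them a basis of $U$, and extend it by
more of them to a basis of $\F^k$. Omitting the added vectors one at a
time gives hyperplanes, spanned by earlier columns, whose intersection
is $U$. Each of these contains $G_x$, and therefore contains $W_x$ by
Step~2. Hence $W_x\subseteq U\subseteq H$, which contradicts $x\in Y$.

\medskip\noindent\textbf{Claim 3:} Each $S_i$ is a repair set, and the
code is optimal.

The zero set of a nonzero codeword is $Z=\{x:G_x\in H\}$ for some
hyperplane $H$. Let $J=\{i:S_i\subseteq Z\}$. The columns indexed by
$S_i$ span $V_i$, so $i\in J$ exactly when $V_i\subseteq H$. The set in
Claim~2 is therefore
\[
Y=Z\setminus\bigcup_{i\in J}P_i .
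\]

If $i\notin J$, then $Z\cap S_i\subseteq Y$. So the columns indexed by
$Z\cap S_i$ are independent, and they lie in the proper subspace
$H\cap V_i$ of $V_i$. Thus $|Z\cap S_i|\le|I_i|-1$, and the codeword has
at least $\Delta+1=\delta$ nonzero entries in $S_i$. As $|S_i|\le R$,
this proves that $S_i$ is a repair set.

Claim~2 also gives $|Y|\le\dim H=k-1$. Since $Y$ contains
$\bigcup_{i\in J}I_i$, the hypothesis forces $|J|\le s-1$. Hence
\[
|Z|=|Y|+|J|\Delta\le k-1+(s-1)\Delta ,
\]
and equality holds in (\ref{zeros}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(iii)]
From $n/R\ge k/r$ we get $t\ge s$. Also $q>\binom{n-1}{k-1}$, by
Pascal's rule if $k\ge2$ and trivially if $k=1$.

Start with $t$ disjoint sets of size $r$. We modify them so that their
total union loses exactly $b$ elements, while the union of any $s$ of
them loses at most $a$.

Case (E1) or (E2): Delete $b\le a<r$ elements from one set.

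Case (E3): Take one element from each of $b+1$ sets, and merge these
into a single element. Any $s$ sets lose at most $s-1\le a$ elements.

Case (E4): Take $b$ disjoint pairs of sets. In each pair, merge an
element of one set with an element of the other. Any $s$ sets lose at
most $\lfloor s/2\rfloor\le a$ elements.

In every case, any $s$ of the resulting sets have a union of size at
least $sr-a=k$. Theorem~\ref{thm:con} now gives an optimal code of
length $tr-b+t\Delta=n$.
\end{IEEEproof}

\begin{rem}
Theorem~\ref{thm:con} also contains the two general constructions of
\cite[Theorems 14 and 25]{SDYL}, for partitions and for frames. In both,
each prescribed group $S_i$ has $\Delta$ elements that lie in no other
group. Take these as $P_i$, and put $I_i=S_i\setminus P_i$. The
assumption there, that any $s$ groups cover at least $k+s\Delta$
coordinates, then becomes our hypothesis on the $I_i$.
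\end{rem}

\emph{Example:} Let $n=7$, $k=3$ and $r=\delta=2$. Then $s=2$, $a=1$,
$t=3$ and $b=2$, and (E3) holds. Take $I_i=\{1,i+1\}$ and $P_i=\{i+4\}$
for $i=1,2,3$. Over $\mathbb F_{17}$, the rule in Step~2 is satisfied by
\[
\begin{pmatrix}
1&0&0&1&1&1&2\\
0&1&0&1&2&0&1\\
0&0&1&1&0&3&1
\end{pmatrix}.
\]
This matrix generates an optimal $[7,3,4]$ code with repair sets
$\{1,2,5\}$, $\{1,3,6\}$ and $\{1,4,7\}$.

\section{Conclusions}\label{sec:end}

The structure, non-existence and existence theorems of \cite{SDYL}
follow from two short arguments. The last row of an echelon form shows
that any $\lceil k/r\rceil$ members of a cover set of an optimal code
have a large union. In the other direction, when each group also has
$\delta-1$ coordinates of its own, columns in general position turn this
union condition into an optimal code, over every field allowed in
\cite{SDYL}. We have not addressed the two ranges left open there; for
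progress on them see \cite{WFEH,Khab,CFMST}.

\end{document}
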